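\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{{\bf R}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\sig}{\sigma}
\newcommand{\alp}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\kap}{\kappa}
\newcommand{\norm}{\Vert}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\newcommand{\Note}{\underbar{Note}{\hskip 0.1in}}
\newcommand{\la}{{\langle}}
\newcommand{\ra}{{\rangle}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\usepackage{hyperref}
\title{EXACT RATES OF SPECTRAL INSTABILITY\\
FOR NON-SELF-ADJOINT OSCILLATORS\\ IN ALL DIMENSIONS}
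\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the exact exponential growth rate of the norms of the spectral projections of $-\Delta+cV$, in every dimension, for every non-real $c$ and every homogeneous potential $V$ comparable with $|x|^m$, $m>0$. The rate depends on $V$ only through its degree and its infimum on the unit sphere. For a class which includes all positive homogeneous polynomials we also find the exact growth rate of the resolvent norms along rays.
\end{abstract}

\section{Introduction}

We study the operator
\be
(Hf)(x)=-\Delta f(x)+z^{m+2}V(x)f(x),\qquad V(x)=|x|^m v(x/|x|),
\label{H}
\ee
in $L^2(\R^d)$. Here $d\geq 1$, $m>0$, and $v$ is a bounded, measurable, real function on the unit sphere whose essential infimum $v_0$ is positive. We take
\[
z=\rme^{i\theta},\qquad 0<\theta<\alp=\pi/(m+2).
\]
Up to scaling and complex conjugation this covers all non-real coupling constants. The eigenvalues of $H$ are $\lam_n=z^2E_n$, where $E_1\leq E_2\leq\ldots$ are those of the self-adjoint operator $K=-\Delta+V$. Let $P_n$ be the spectral projection of $H$ onto the whole eigenspace of $\lam_n$. We wish to know how fast $\norm P_n\norm$ and the resolvent norms of $H$ grow.

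The question goes back to Davies, who proved that in one dimension neither quantity is polynomially bounded, \cite{D1,D2}. In \cite{D3} he obtained exponential upper and lower bounds on $\norm P_n\norm$ for $V(x)=x^2$. He raised there the problem of finding the true constant and of treating more general Schr\"odinger operators, and remarked that the constant in the exponential growth of resolvent norms, \cite{DSZ}, was also unknown. The constant for the projections of the harmonic oscillator was found by Davies and Kuijlaars, \cite{DK}. Henry obtained asymptotic formulae for $|x|$, for $x^{2k}$ and for the imaginary cubic oscillator, \cite{H1,H2,H3}, and other rates of growth were exhibited in \cite{MSV}. Precise resolvent asymptotics near the boundary of the numerical range are given in \cite{BM,AS}. All of these determinations concern ordinary differential operators. In higher dimensions exponential upper bounds, and generically the exact rates for the projections, are known for quadratic operators, whose eigenfunctions can be written down, \cite{HSV,V}. We know of no such result for an operator which is neither quadratic nor separable.

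We show that the problem has a single explicit answer for all of the operators (\ref{H}). Put $\kap=1/2+1/m$ and
\be
\gam(\theta)=2\int_0^\theta
\frac{(\sin mt)^{1/2}(\sin 2t)^{1/m}}{(\sin (m+2)t)^{\kap}}\rmd t .
\label{gamma}
\ee
Our main result, Theorem~\ref{main}, is that
\be
0<\liminf_{n\to\infty}\frac{\log\norm P_n\norm}{|\lam_n|^\kap}
\leq\limsup_{n\to\infty}\frac{\log\norm P_n\norm}{|\lam_n|^\kap}
=v_0^{-1/m}\gam(\theta),
\label{result}
\ee
and that for each $\eps>0$ a positive proportion of the eigenvalues come within $\eps$ of the largest rate. The constant is the one-dimensional constant of \cite{DK,H2}. It does not depend on the dimension, on the regularity of $v$, or on whether the classical motion is integrable. The limit need not exist if $d\geq 2$, and Theorem~\ref{criterion} says exactly which sequences of eigenfunctions attain the largest rate.

If $m\geq 2$ and $v$ is even and $C^2$, Theorem~\ref{resolvent} gives the exact constant for the resolvent norm on every ray $0<\arg\lam<(m+2)\theta$ other than the one which carries the spectrum. Theorem~\ref{expansion} gives the critical time for the norm convergence of the spectral expansion of $\rme^{-H\tau}$. It also shows that the eigenfunctions are complete whenever $m\geq 2$, with no restriction on $\theta$ or $d$.

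We never approximate the eigenfunctions. We continue them analytically in $|x|$ alone, and use a maximum principle to bound their norms over spheres by a one-dimensional WKB exponential. The logarithm of the norm is subharmonic, while the logarithm of the bound is harmonic. By Hopf's boundary lemma the bound is therefore attained for all $\theta$ as soon as it is attained to first order at $\theta=0$, and that is a question about the self-adjoint operator $K$. The use of subharmonic compactness for complexified eigenfunctions is taken from Zelditch, \cite{Z}. The upper bound is a complex version of Agmon's estimate, and propagation by the maximum principle is familiar in analytic microlocal analysis, \cite{Sj}.

Section 2 contains preliminaries. The bounds on the projections are proved in Sections 3 and 4, and those on the resolvent in Section 5. The spectral expansion is treated in Section 6, and Section 7 gives examples.

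\section{Complex Dilations}

A real change of scale replaces $v$ by $v/v_0$ and $E_n^\kap$ by $v_0^{-1/m}E_n^\kap$. \emph{In Sections 2 to 6 we therefore assume that $v_0=1$.} We put $p=1+m/2$, write $s=\sig+it$, and let $S$ be the strip $|t|<\alp$.

The self-adjoint operator $A=-i(x\cdot\nabla+d/2)$ generates the dilations $(\rme^{i\sig A}f)(x)=\rme^{d\sig/2}f(\rme^\sig x)$. For $s\in S$ let
\[
K_s=-\rme^{-2s}\Delta+\rme^{ms}V .
\]
The operators $\rme^{-(m-2)s/2}K_s=-\rme^{-ps}\Delta+\rme^{ps}V$ are defined by sectorial forms on
\[
Q=\{f\in H^1(\R^d):|x|^{m/2}f\in L^2\},
\]
and are a holomorphic family with compact resolvents. We have $H=z^2K_{i\theta}$ and $K_{s+\sig}=\rme^{i\sig A}K_s\rme^{-i\sig A}$.

We use the following facts from the theory of dilation analyticity; see \cite[Sects. XIII.10, XIII.11]{RS}, in particular O'Connor's lemma. The spectrum of $K_s$ is independent of $s$. If $K\phi=E\phi$ then $\phi$ lies in the domain of $\rme^{isA}$ for all $s\in S$, the function $\phi_s=\rme^{isA}\phi$ is holomorphic with values in $Q$, and $K_s\phi_s=E\phi_s$. The spectral projection of $K_s$ at $E$ is $\sum\la\,\cdot\,,\phi_{\bar s}\ra\phi_s$, where $\phi$ runs over an orthonormal basis of $\ker(K-E)$.

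Eigenfunctions $\phi$ of $K$ will always have norm $1$, but need not be real. We put
\[
N_\phi(t)=\norm\phi_{it}\norm^2=\norm\rme^{-tA}\phi\norm^2 .
\]
Then $N_{\bar\phi}(t)=N_\phi(-t)$, and $\log N_\phi$ is convex by the spectral theorem. If $E_n$ is simple then $\norm P_n\norm=N_\phi(\theta)$. The next lemma deals with multiplicities.

\begin{lemma}\label{mult}
If $\psi$ maximizes $N_\phi(\theta)$ among the eigenfunctions with eigenvalue $E_n$, then
\[
\{N_\psi(\theta)N_\psi(-\theta)\}^{1/2}\leq\norm P_n\norm\leq N_\psi(\theta).
\]
\end{lemma}

\Proof Let $U_\pm$ be the restriction of $\rme^{\mp\theta A}$ to $\ker(K-E_n)$. Then $P_n=U_+U_-^\ast$ and $\norm U_+\norm^2=\norm U_-\norm^2=N_\psi(\theta)$, which gives the upper bound. The lower bound follows from $P_n^\ast U_+\psi=N_\psi(\theta)U_-\psi$.

\medskip
If $0<t<\alp$, every complex number $w=|w|\rme^{i\bet}$ can be written uniquely as $w=\rme^{-2it}a+\rme^{imt}b$ with $a$ and $b$ real, namely
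\be
a(t,w)=|w|\frac{\sin(mt-\bet)}{\sin(m+2)t},\qquad
b(t,w)=|w|\frac{\sin(2t+\bet)}{\sin(m+2)t}.
\label{ab}
\ee
Writing $a_+=\max(a,0)$, we define
\be
\Gam(\theta,w)=2\int_0^\theta a(t,w)_+^{1/2}\,b(t,w)_+^{1/m}\rmd t,
\label{Gamma}
\ee
so that $\gam(\theta)=\Gam(\theta,1)$.

This is an action integral. Suppose that $-2\theta<\bet<m\theta$. The integrand is positive precisely when $t>t_0=\max(\bet/m,-\bet/2)$. On the path
\[
y(t)=b(t,w)^{1/m}\rme^{it},\qquad t_0<t\leq\theta,
\]
we have $(w-y^m)^{1/2}=a^{1/2}\rme^{-it}$. Integrating along it gives
\be
\Gam(\theta,w)=2\,\Im\int_{y_0}^{y(\theta)}(w-y^m)^{1/2}\rmd y .
\label{action}
\ee
The initial point $y_0$ is $w^{1/m}$ if $\bet>0$, is $0$ if $\bet<0$, and lies in $(0,1)$ if $w=1$.

Finally, taking the inner product of $K_{it}\phi_{it}=E\phi_{it}$ with $\phi_{it}$ yields
\be
\norm\nabla\phi_{it}\norm^2=E\,a(t,1)N_\phi(t),\qquad
\norm V^{1/2}\phi_{it}\norm^2=E\,b(t,1)N_\phi(t).
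\label{energy}
\ee
Both $a(t,1)$ and $b(t,1)$ extend to positive, even, continuous functions on $(-\alp,\alp)$, and (\ref{energy}) holds on the whole of this interval.

\section{The Upper Bound}

For $m\geq 2$ the sharp upper bound holds for every eigenvalue, with no error term.

\begin{theorem}\label{exact}
If $m\geq 2$ then $\norm P_n\norm\leq\exp\{\gam(\theta)E_n^\kap\}$ for all $n$.
\end{theorem}

\Proof Let $f\in Q$ have norm $1$. Since $V(x)\geq|x|^m$, the Schwarz and H\"older inequalities give
\be
|\la Af,f\ra|=|\Im\la\nabla f,xf\ra|\leq\norm\nabla f\norm\,\norm V^{1/2}f\norm^{2/m}.
\label{Abound}
\ee
Now $N_\phi'(t)=-2\la A\phi_{it},\phi_{it}\ra$, so (\ref{energy}) implies
\[
(\log N_\phi)'(t)\leq 2E^\kap a(t,1)^{1/2}b(t,1)^{1/m}.
\]
We integrate from $0$ to $\theta$ and apply Lemma~\ref{mult}.

\medskip
To prove that the constant is sharp we need a bound which is pointwise in the radial variable. From now until the end of Section 4, $m$ is any positive number.

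Let $K\phi=E\phi$ and put $h=E^{-\kap}$. We replace $\phi$ by the real dilate which satisfies
\be
-h^2\Delta\phi+V\phi=\phi .
\label{scaled}
\ee
This does not change the spectral measure of $A$ in the state $\phi$, and so does not change $N_\phi$. Let ${\cal H}$ be the $L^2$ space of the unit sphere, and define $g:\R\to{\cal H}$ by
\[
g(\sig)(\omega)=\rme^{d\sig/2}\phi(\rme^\sig\omega).
\]
The map $\phi\mapsto g$ is unitary and turns dilations into translations. By Fourier inversion $g$ extends holomorphically to $S$, tends to $0$ as $|\sig|\to\infty$ locally uniformly in $t$, and satisfies
\[
N_\phi(t)=\int_{-\infty}^\infty\norm g(\sig+it)\norm^2\rmd\sig .
\]
We write $\zeta=\rme^s$ and $r=\rme^\sig$. Since $\norm\nabla\phi\norm\leq 1/h$, on the real axis
\be
\norm g(\sig)\norm^2\leq 2\int_{-\infty}^\sig\norm g\norm\,\norm g'\norm
\leq 2\norm 1_{|x|\leq r}A\phi\norm\leq 2r/h+d.
\label{real}
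\ee

Put $f(s)=\rme^{-s}g(s)$. Since $\phi_s$ is holomorphic in $Q$, the function $f$ is holomorphic with values in the Sobolev space $H^1$ of the sphere. In polar coordinates (\ref{scaled}) becomes
\be
h^2f''=\{q+h^2L+(v-1)\zeta^{m+2}\}f,\qquad q=\zeta^{m+2}-\zeta^2,
\label{ode}
\ee
where $L=-\Delta_\omega+(d-2)^2/4$. The only properties of $L$ and $v$ which we use are $L\geq 0$ and $v\geq 1$.

The function $u=h\log\norm f\norm$ is subharmonic, and is smooth where $f\neq 0$. With $2\partial=\partial_\sig-i\partial_t$ we have
\[
(2\partial u)^2+2h\,\partial^2u=h^2\la f'',f\ra/\norm f\norm^2 .
\]
Both $\rme^{-ipt}$ and $\rme^{-ipt}\zeta^{m+2}$ have positive real parts in $S$. Hence
\be
\Re\left[\rme^{-ipt}\left\{(2\partial u)^2+2h\,\partial^2u-q\right\}\right]\geq 0.
\label{ineq}
\ee
On the real axis we also have $\norm f\norm''\geq\Re\la f'',f\ra/\norm f\norm$, which gives
\be
u_\sig^2+hu_{\sig\sig}\geq q.
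\label{ineqreal}
\ee

We compare $u$ with
\[
\Phi(s)=-\Re\int_1^\zeta(y^m-1)^{1/2}\rmd y,
\]
where principal branches are used. This function is harmonic on the connected set $S'=S\setminus(-\infty,0]$, is even in $t$, and extends continuously by $0$ to the slit. For $t\geq 0$ the lower limit of integration may be replaced by $0$, and $\Phi(s)=\Im\int_0^\zeta(1-y^m)^{1/2}\rmd y$. On each strip $|t|\leq\theta_1<\alp$ there are positive constants such that
\be
-C(1+r^p)\leq\Phi(s)\leq C-cr^p .
\label{Phisize}
\ee

\begin{lemma}\label{maxPhi}
If $|t|<\alp$ then $2\max_\sig\Phi(\sig+it)=\gam(|t|)$.
\end{lemma}

\Proof We may assume that $t>0$. We have $(2\partial\Phi)^2=q$, so $\Phi_\sig$ can only vanish where $q$ is real, that is at $r^m=b(t,1)$. At this point $2\Phi=\gam(t)>0$ by (\ref{action}). Since $\Phi$ tends to $0$ as $\sig\to-\infty$ and to $-\infty$ as $\sig\to+\infty$, this is the maximum.

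\begin{theorem}\label{pointwise}
Given $0<\theta_1<\alp$ and $\eps>0$ there exists $h_0>0$ such that every eigenfunction with $h<h_0$ satisfies
\[
h\log\norm g(s)\norm\leq\Phi(s)+\eps(1+r^p)
\]
throughout the strip $|t|\leq\theta_1$.
\end{theorem}

\Proof By considering $\bar\phi$ as well as $\phi$ we may restrict to $t\geq 0$. Fix $\theta_2\in(\theta_1,\alp)$, put $c_0=\cos(p\theta_2)>0$, and define $r_0$ by $c_0r_0^m=4$. For small $\del>0$ and $0\leq t\leq\theta_2$ let
\[
\Phi_\del(s)=-\Re\int_0^\zeta(y^m-1+i\del)^{1/2}\rmd y,\qquad
\eta=2\partial\Phi_\del=-\zeta(\zeta^m-1+i\del)^{1/2}.
\]
Then $|\Phi_\del-\Phi|\leq\del^{1/2}r$ and $|\eta|+|\eta'|\leq C_\del(1+r^p)$. The arguments of $\zeta^m$ and $-1+i\del$ lie in $[mt,\pi)$, and therefore so does that of their sum. It follows that
\be
\Im(\rme^{-ipt}\eta)\leq 0.
\label{sign}
\ee

Let $B$ be so large that $\Phi_\del>-B$ when $r\leq r_0$. Choose a smooth function $\chi$ on $\R$ such that $\chi(y)=(1-\del)y$ for $y\geq-B$, $\chi$ is constant for $y\leq-B-2$, $0\leq\chi'\leq 1-\del$ and $|\chi''|\leq 1$. Put
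\[
\Psi=\chi(\Phi_\del)+\frac{\del^{1/3}}{\theta_2-t},\qquad
k=\chi'(\Phi_\del),\qquad
\mu=\frac{\del^{1/3}}{(\theta_2-t)^2}.
\]
Then $2\partial\Psi=k\eta-i\mu$, and the Hessian of $\Psi$ satisfies
\[
\norm D^2\Psi\norm\leq C_\del(1+r^{m+2}+\mu^2).
\]
Here and below the constants do not depend on $B$, $h$ or $\phi$.

The function $\Psi$ is bounded below and tends to $+\infty$ as $t\to\theta_2$, while $g\to 0$ as $|\sig|\to\infty$. Hence
\[
h\log\norm g\norm-\Psi=u+h\sig-\Psi
\]
attains its maximum over $0\leq t<\theta_2$ at some point $s_0$, where $g\neq 0$. We claim that if $h$ is small enough, depending on $\del$, then $t=0$ and $r^m\leq 1+\del^{1/2}$ at $s_0$.

Suppose that $t>0$ at $s_0$. Then $2\partial u=k\eta-i\mu-h$ and $D^2u\leq D^2\Psi$ there. Since $D^2u$ is a symmetric $2\times2$ matrix with non-negative trace, $\norm D^2u\norm\leq\norm D^2\Psi\norm$. Therefore (\ref{ineq}) implies
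\be
X:=\Re\left[\rme^{-ipt}\{(k\eta-i\mu)^2-q\}\right]\geq-C_\del h(1+r^{m+2}+\mu^2).
\label{X}
\ee
On the other hand $k^2\eta^2-q=-(1-k^2)q+ik^2\del\zeta^2$ and $1-k^2\geq\del$. Using (\ref{sign}) for the cross term we obtain
\[
X\leq-c_0\mu^2-(1-k^2)(c_0r^{m+2}-2r^2).
\]
If $r\geq r_0$ this is at most $-c_0\mu^2-\del c_0r^{m+2}/2$. If $r\leq r_0$ then $k=1-\del$, and it is at most $-c_0\mu^2+4\del r_0^2$. The last quantity is less than $-c_0\mu^2/2$ for small $\del$, because $\mu^2\geq\del^{2/3}\theta_2^{-4}$. In both cases
\[
X\leq-c_\del(1+r^{m+2}+\mu^2)
\]
with $c_\del>0$, which contradicts (\ref{X}) for small $h$.

Suppose next that $t=0$ and $r^m-1\geq\del^{1/2}$ at $s_0$. Then $u_\sig=k\,\Re\eta-h$ and $u_{\sig\sig}\leq\Psi_{\sig\sig}$ there. Moreover
\[
(\Re\eta)^2=\tfrac12r^2\{r^m-1+|r^m-1+i\del|\}\leq(1+\del)q,
\]
so $k^2(\Re\eta)^2\leq(1-\del)q$. Now (\ref{ineqreal}) gives $\del r^2(r^m-1)\leq C_\del h\,r^{m+2}$, which is false for small $h$. This proves the claim.

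At $s_0$ we therefore have $|\Phi_\del|\leq C\del^{1/2}$, so $\Psi(s_0)\geq 0$ for small $\del$. By (\ref{real}) the value of the maximum is at most $h\log(C/h)$. Letting $B\to\infty$ we conclude that
\[
h\log\norm g(s)\norm\leq(1-\del)\Phi_\del(s)+\frac{\del^{1/3}}{\theta_2-\theta_1}+h\log(C/h)
\]
for $0\leq t\leq\theta_1$. In view of (\ref{Phisize}) it only remains to choose first $\del$ and then $h_0$ small.

\section{The Lower Bound}

We need the following facts, \cite[Theorems 3.2.12, 3.2.13]{Ho}. Let $u_j$ be subharmonic functions on a plane domain which are locally uniformly bounded above. Either $u_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $U$. Along such a subsequence
\be
\limsup_{j\to\infty}\,\max_Y u_j\leq\max_Y U
\label{hartogs}
\ee
for every compact set $Y$, and the integral of $u_j$ over any compact line segment converges to that of $U$.

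In the next two results $\phi_j$ is any sequence of eigenfunctions of $K$ whose eigenvalues tend to infinity, and $h_j$, $g_j$, $N_j$ are the associated quantities.

\begin{lemma}\label{dichotomy}
The functions $h_j\log N_j$ have a subsequence which converges locally uniformly on $(-\alp,\alp)$. Any such limit $\Lam$ satisfies $\Lam(t)+\Lam(-t)>0$ for all $t\neq 0$, and has one of the following two properties.
\begin{enumerate}
\item[{\rm (I)}] $\Lam(t)=\gam(|t|)$ for all $t$.
\item[{\rm (II)}] $\Lam(t)<\gam(|t|)$ for all $t\neq 0$, and there exists $c>0$ such that $\Lam(t)\leq\gam(|t|)-c|t|$ for all small $t$.
\end{enumerate}
\end{lemma}

\Proof Fix $\theta_1<\alp$ and let $|t|\leq\theta_1$. The second identity in (\ref{energy}), after rescaling, gives
\[
b(t,1)N_j(t)\leq\norm v\norm_\infty\int_{-\infty}^\infty\rme^{m\sig}\norm g_j(\sig+it)\norm^2\rmd\sig .
\]
If $\sig_0$ is sufficiently negative, the part of the right side with $\sig<\sig_0$ is at most half of the left side. Hence
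\be
N_j(t)\leq C\int_{\sig_0}^\infty\rme^{m\sig}\norm g_j(\sig+it)\norm^2\rmd\sig .
\label{cut}
\ee
By Theorem~\ref{pointwise} and (\ref{Phisize}) the convex functions $h_j\log N_j$ are locally uniformly bounded above on $(-\alp,\alp)$. They vanish at $0$, so they are also locally uniformly bounded below, and have a locally uniformly convergent subsequence. We pass to any such subsequence, and call its limit $\Lam$.

The lower bound on $h_j\log N_j$ and the decay given by Theorem~\ref{pointwise} allow us to cut off the integral in (\ref{cut}) at a fixed $\sig_1$. Thus for large $j$ and $|t|\leq\theta_1$
\[
N_j(t)\leq C\max_{\sig_0\leq\sig\leq\sig_1}\norm g_j(\sig+it)\norm^2 .
\]
In particular the subharmonic functions $h_j\log\norm g_j\norm$ do not tend to $-\infty$ locally uniformly. A further subsequence converges in $L^1_{\rm loc}(S)$ to a subharmonic function $U\leq\Phi$. We claim that
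\be
\Lam(t)=2\max_{\sig_0\leq\sig\leq\sig_1}U(\sig+it)=2\sup_{\sig\in\R}U(\sig+it)
\label{LamU}
\ee
for $|t|\leq\theta_1$. The first term is at most the second by (\ref{hartogs}). Conversely, let $Y$ be a disc with centre $s$ and small radius $\eps$. The mean value inequality and the concavity of the logarithm give
\[
2U(s)\leq\lim_{j\to\infty}\frac{h_j}{|Y|}\int_Y\log\norm g_j\norm^2
\leq\liminf_{j\to\infty}h_j\log\left(\frac1{|Y|}\int_Y\norm g_j\norm^2\right)
\leq\max_{|t'-t|\leq\eps}\Lam(t').
\]
Letting $\eps\to 0$ proves (\ref{LamU}). Recall that $\theta_1<\alp$ was arbitrary.

Suppose that $\Lam(t_1)+\Lam(-t_1)\leq 0$ for some $t_1>0$. By convexity $\Lam(t)=kt$ on $[-t_1,t_1]$ for some constant $k$. By (\ref{LamU}) the subharmonic function $2U-kt$ attains its maximum over $|t|<t_1$ at a point of the real axis, so it is constant. This is impossible, because $U\leq\Phi$ and $\Phi\to-\infty$ as $\sig\to+\infty$.

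Finally, $\Phi-U$ is non-negative and superharmonic on the connected set $S'$. If it vanishes at one point of $S'$ then it vanishes at all, and (I) follows from (\ref{LamU}) and Lemma~\ref{maxPhi}. Otherwise it is positive on $S'$. The supremum in (\ref{LamU}) is attained, so $\Lam(t)<\gam(|t|)$ for $t\neq 0$. Consider the rectangle $\sig_0-1\leq\sig\leq\sig_1+1$, $0\leq t\leq\theta_1$. The lower semicontinuous function $\Phi-U$ has a positive lower bound on its top edge. By the minimum principle there exists $c>0$ such that
\[
\Phi-U\geq c\sinh(\nu t)\sin\{\nu(\sig-\sig_0+1)\},\qquad \nu=\pi/(\sig_1-\sig_0+2),
\]
in the rectangle. The same argument applies below the axis, and (II) now follows from (\ref{LamU}).

\medskip
Put
\[
A_\ast=\tfrac12\gam'(0)=\left(\frac{m}{m+2}\right)^{1/2}\left(\frac{2}{m+2}\right)^{1/m}
=\max_{0\leq r\leq 1}r(1-r^m)^{1/2}.
\]
Because $v_0=1$, this is the essential supremum of $x\cdot\xi$ over the region $|\xi|^2+V(x)<1$ of phase space. For $0<\del<A_\ast$ let $B_{\del,h}$ be the spectral projection of $A$ on which $|hA|\geq A_\ast-\del$.

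\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $h_j\log N_j(t)\to\gam(|t|)$ for one $t$ with $0<|t|<\alp$.
\item[{\rm (ii)}] $h_j\log N_j(t)\to\gam(|t|)$ for all $t$ with $|t|<\alp$.
\item[{\rm (iii)}] $h_j\log\norm B_{\del,h_j}\phi_j\norm\to 0$ for every $\del\in(0,A_\ast)$.
\end{enumerate}
They imply that the corresponding spectral projections of $H$ satisfy $h_j\log\norm P_{n_j}\norm\to\gam(\theta)$ for every $\theta\in(0,\alp)$.
\end{theorem}

\Proof By Lemma~\ref{dichotomy}, (ii) holds unless some subsequence has a limit of type (II). Condition (i) clearly excludes this. For $t>0$ the spectral theorem gives
\[
N_j(t)+N_j(-t)\geq\rme^{2t(A_\ast-\del)/h_j}\norm B_{\del,h_j}\phi_j\norm^2 .
\]
If (iii) holds then every limit satisfies $\max\{\Lam(t),\Lam(-t)\}\geq 2A_\ast t=\gam(t)+o(t)$ as $t\to0$, and (II) is again excluded.

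Now assume (ii). By the spectral theorem and the Schwarz inequality
\[
N_j(t)\leq\rme^{2t(A_\ast-\del)/h_j}+\norm B_{\del,h_j}\phi_j\norm\,N_j(2t)^{1/2}.
\]
For small $t>0$ we have $\gam(t)>2t(A_\ast-\del)$, so
\[
\liminf_{j\to\infty}h_j\log\norm B_{\del,h_j}\phi_j\norm\geq\gam(t)-\gam(2t)/2 .
\]
Letting $t\to 0$ gives (iii).

For the last statement let $\psi_j$ be the maximizer of Lemma~\ref{mult} in the eigenspace containing $\phi_j$. Since $N_{\psi_j}(\theta)\geq N_j(\theta)$, Lemma~\ref{dichotomy} shows that the sequence $\psi_j$ satisfies (i) at $t=\theta$. It therefore satisfies (ii) at $t=\pm\theta$, and Lemma~\ref{mult} completes the proof.

\begin{theorem}\label{main}
For every $d\geq 1$, $m>0$ and $0<\theta<\alp$,
\[
0<\liminf_{n\to\infty}E_n^{-\kap}\log\norm P_n\norm
\leq\limsup_{n\to\infty}E_n^{-\kap}\log\norm P_n\norm=\gam(\theta).
\]
For every $\eps>0$ the set of $n$ such that
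\be
\log\norm P_n\norm\geq(\gam(\theta)-\eps)E_n^\kap
\label{good}
\ee
has positive lower density.
\end{theorem}

\Proof Applying Lemma~\ref{dichotomy} to the maximizers of Lemma~\ref{mult} shows that the lower limit is positive and that the upper limit is at most $\gam(\theta)$. It remains to prove the last assertion. Let $\phi_n$ be an orthonormal basis of eigenfunctions of $K$, and put $h_n=E_n^{-\kap}$.

There exists $\del\in(0,A_\ast)$ with the following property: for each $c>0$, (\ref{good}) holds for all large $n$ such that $\norm B_{\del,h_n}\phi_n\norm\geq c$. Indeed, if there were none we could find $\del_j\to 0$ and $n_j\to\infty$ such that (\ref{good}) fails for each $n_j$ and $h_{n_j}\log\norm B_{\del_j,h_{n_j}}\phi_{n_j}\norm\to 0$. This sequence would satisfy (iii), contradicting Theorem~\ref{criterion}.

Fix such a $\del$. Given a large $E$, let $h=E^{-\kap}$ and let $\Pi$ be the spectral projection of $-h^2\Delta+V$ for $[0,1]$. We use the coherent states
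\be
e_{y,\xi}(x)=(\pi h)^{-d/4}\exp\{i\xi\cdot x/h-|x-y|^2/(2h)\}.
\label{coherent}
\ee
Since $B_{\del,h}$ commutes with dilations,
\[
\sum_{E_n\leq E}\norm B_{\del,h}\phi_n\norm^2=\norm B_{\del,h}\Pi\norm_{\rm HS}^2
=(2\pi h)^{-d}\int\norm B_{\del,h}\Pi e_{y,\xi}\norm^2\rmd y\rmd\xi .
\]
If $y$ is a Lebesgue point of $V$ then, as $h\to 0$,
\[
\norm(-h^2\Delta+V-|\xi|^2-V(y))e_{y,\xi}\norm\to 0,\qquad
\norm(hA-y\cdot\xi)e_{y,\xi}\norm\to 0 .
\]
The integrand therefore tends to $1$ almost everywhere on the set where $|\xi|^2+V(y)<1$ and $|y\cdot\xi|>A_\ast-\del$. This set has positive measure, so by Fatou's lemma the sum is at least $c_1h^{-d}$ for all large $E$, where $c_1>0$.

By the Golden--Thompson inequality the number of terms in the sum is at most $\rme\,{\rm tr}(\rme^{-K/E})\leq c_2h^{-d}$. No term exceeds $1$, so at least $c_1h^{-d}/2$ of them are no smaller than $c_1/(2c_2)$. Also $B_{\del,h_n}\geq B_{\del,h}$ if $E_n\leq E$. By the choice of $\del$, the set defined by (\ref{good}) has lower density at least $c_1/(2c_2)$.

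\medskip
Condition (iii) only asks that a certain mass should not be exponentially small. It has the following consequence.

\begin{theorem}\label{ergodic}
Suppose that $V$ is a polynomial and that the Hamiltonian flow of $|\xi|^2+V(x)$ is ergodic on the surface of energy $1$. Then $E_n^{-\kap}\log\norm P_n\norm\to\gam(\theta)$ for all $\theta\in(0,\alp)$ as $n\to\infty$ through a set of density one.
\end{theorem}

\Proof Rescale each $\phi_n$ as in (\ref{scaled}). By the quantum ergodicity theorem of \cite{HMR} and homogeneity, there is a set of density one along which $\la{\rm Op}_{h_n}(\chi)\phi_n,\phi_n\ra$ converges to the Liouville mean $\bar\chi$ of $\chi$, for all $\chi\in C_c^\infty(\R^{2d})$. Given $\del$, choose $\chi$ with $0\leq\chi\leq 1$ and $\bar\chi>0$, supported where $|x\cdot\xi-A_\ast|\leq\del/2$. For every positive integer $k$ the symbolic calculus gives
\[
\norm(1-B_{\del,h}){\rm Op}_h(\chi)\norm
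\leq\del^{-k}\norm(hA-A_\ast)^k{\rm Op}_h(\chi)\norm\leq 2^{-k}+o(1).
\]
Hence $\liminf\norm B_{\del,h_n}\phi_n\norm\geq\bar\chi$ along this set, and Theorem~\ref{criterion} applies.

\section{The Resolvent Norms}

In this section $m\geq 2$. For $h>0$, $s\in S$ and non-real $w$ we put
\[
K_s^h=-h^2\rme^{-2s}\Delta+\rme^{ms}V,\qquad R_s(w)=(K_s^h-w)^{-1}.
\]
The norm of $R_s(w)$ does not depend on $\sig$. A real dilation transforms $K_s^h$ into $h^{1/\kap}K_s$, so
\be
\norm(H-z^2h^{-1/\kap}w)^{-1}\norm=h^{1/\kap}\norm R_{i\theta}(w)\norm .
\label{resscale}
\ee
The upper bound is obtained by the method of Theorem~\ref{exact}.

\begin{lemma}\label{resupper}
Let $0<\theta_1<\alp$ and $\del>0$, and let $w$ range over a bounded set of non-real numbers. There exists $C_\del$, independent of $h$ and $w$, such that
\[
\ell(t)=h\log\max\{\norm R_{it}(w)\norm,\ C_\del/|\Im w|\}
\]
is Lipschitz on $[0,\theta_1]$, uniformly in $h$ and $w$, and on this interval
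\be
\norm R_{it}(w)\norm\leq C_\del|\Im w|^{-1}\exp\{(\Gam(t,w)+\del t)/h\}.
\label{resbound}
\ee
\end{lemma}

\Proof The function $\rho(t)=\norm R_{it}(w)\norm$ is locally Lipschitz. Let $t>0$ be a point where it is differentiable, and write $R=R_{it}(w)$. Since $R$ is compact there are unit vectors $f_1,f_2\in Q$ with $Rf_1=\rho f_2$ and $R^\ast f_2=\rho f_1$. The maps $A:Q\to Q^\ast$ and $R:Q^\ast\to Q$ are bounded. Differentiating $R_{s+\sig}=\rme^{i\sig A}R_s\rme^{-i\sig A}$ and using the Cauchy--Riemann equations, we see that $\partial_tR=RA-AR$ as forms on $Q$. The function $\Re\la R_{it'}(w)f_1,f_2\ra$ touches $\rho(t')$ from below at $t'=t$, so
\[
\rho'/\rho=\la Af_1,f_1\ra-\la Af_2,f_2\ra .
\]
For $j=1,2$ the number $w_j=\la K_{it}^hf_j,f_j\ra$ satisfies $|w_j-w|\leq 1/\rho$. Also
\[
a(t,w_j)=h^2\norm\nabla f_j\norm^2,\qquad b(t,w_j)=\norm V^{1/2}f_j\norm^2 .
\]
Hence (\ref{Abound}) gives
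\be
h|\rho'|/\rho\leq\sum_{j=1}^2a(t,w_j)^{1/2}b(t,w_j)^{1/m}.
\label{rhoprime}
\ee

Suppose that $\rho\geq C_\del/|\Im w|$, where $C_\del\geq 2$. Then $|w_j|\leq 2|w|$ and $|\arg w_j|\leq mt$, so
\[
|\Im w|\leq 2|\Im w_j|\leq 4m|w|t .
\]
The functions $a$ and $b$ are real-linear in $w$. By (\ref{ab}) their values at $w_j$ and $w$ differ by at most $\{\rho\sin(m+2)t\}^{-1}\leq C/C_\del$. Moreover, whenever $a(t,w')$ and $b(t,w')$ are both non-negative their sum is at most $|w'|/\cos(p\theta_1)$. By (\ref{rhoprime}) and uniform continuity, a large enough choice of $C_\del$ ensures that
\[
|\ell'(t)|\leq 2a(t,w)_+^{1/2}b(t,w)_+^{1/m}+\del
\]
for almost all $t$, and the right side is uniformly bounded. Since $\rho(0)\leq 1/|\Im w|$, integration gives (\ref{resbound}).

\medskip
The function $\Gam(\theta,w)$ is not harmonic in $w$. It does become harmonic if $s$ and $w$ vary together in the right way. Fix $a_0,b_0>0$ such that $\nu=mb_0-2a_0\neq 0$, and put
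\[
w(s)=\rme^{-2s}a_0+\rme^{ms}b_0,\qquad
D=\{s:0<t<\alp,\ \nu\,\Im w(s)>0\},
\]
\[
G(s)=\Gam(t,w(s)),\qquad F_h(s)=h\log\{h\norm R_s(w(s))\norm\}.
\]
For each $t\in(0,\alp)$, $\Im w(s)$ increases from $-\infty$ to $+\infty$ with $\sig$, so $D$ is connected. It contains a half-disc centred at $0$, because $w'(0)=\nu$. The function $F_h$ is continuous and subharmonic on $D$.

Since $b(t,w(s))=\rme^{m\sig}b_0$, formula (\ref{action}) shows that $G=2\,\Im J$, where
\[
J(s)=\int_{y_0}^{b_0^{1/m}\rme^s}(w(s)-y^m)^{1/2}\rmd y .
\]
Here $y_0=w(s)^{1/m}$ if $\nu>0$ and $y_0=0$ if $\nu<0$. The substitution $y=w^{1/m}x$ turns this into $w^\kap\int(1-x^m)^{1/2}\rmd x$, along a path from $1$ or $0$ into the sector $0<\arg x<\pi/m$. Hence $J$ is holomorphic, and $G$ is harmonic, on $D$. At $s=0$ the upper limit for $x$ lies in $(0,1)$, so $J$ extends holomorphically to a neighbourhood of $0$ and is real on the real axis. Calculating $J'(0)$ we obtain
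\be
G(s)=\{2A_0-|\nu|T+O(|s|)\}\,t
\label{Gslope}
\ee
as $s\to0$, where
\[
A_0=a_0^{1/2}b_0^{1/m},\qquad E=a_0+b_0,\qquad
T=\left|\int_{y_0}^{b_0^{1/m}}\frac{\rmd y}{(E-y^m)^{1/2}}\right|,
\]
and $y_0$ is evaluated at $s=0$. The next lemma shows that $F_h$ has the same slope close to the real axis.

\begin{lemma}\label{packet}
Suppose that $v$ is even and $C^2$. There is a constant $C_1$, and for each small $\del>0$ a constant $C'_\del$, with the following property. For each $M\geq 1$ and all small enough $h$ there exists $s_h=\sig_h+it_h\in D$ such that $|s_h|\leq C_1\del$, $t_h\geq Mh/2$ and
\[
F_h(s_h)\geq G(s_h)-C_1\del t_h-C'_\del h .
\]
\end{lemma}

\Proof Let $v$ attain its minimum at $\pm\omega_0$. On the line $\R\omega_0$ we have $V=|x|^m$, and $\nabla V$ is parallel to $\omega_0$. The classical trajectory of $|\xi|^2+V(x)$ which starts at $(y,\xi)=(b_0^{1/m}\omega_0,\,a_0^{1/2}\omega_0)$ therefore stays over this line. We follow it forwards in time if $\nu>0$ and backwards if $\nu<0$. In the first case it returns from the turning point to $(y,-\xi)$ after time $T$. In the second it passes through the origin and reaches $(-y,\xi)$ after time $T$. In both cases $x\cdot\xi$ changes from $A_0$ to $-A_0$. Choose $\eps\in(0,\del)$ so that $x\cdot\xi$ is within $\del/2$ of $A_0$ for elapsed times in $[-\eps,0]$, and within $\del/2$ of $-A_0$ for elapsed times in $[T,T+\eps]$.

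Let $\pm$ be the sign of $\nu$ and put $\psi(\tau)=\exp(\mp i\tau K_0^h/h)e_{y,\xi}$, with $e_{y,\xi}$ as in (\ref{coherent}). For each $\tau$, the state $\psi(\tau)$ differs by $o(1)$ in norm, as $h\to0$, from a Gaussian packet of width $h^{1/2}$ centred at the corresponding point of the trajectory, \cite{Ha}. (The packet solves the equation in which $V$ is replaced by its quadratic Taylor polynomial along the trajectory. Under our hypotheses the integrand in Duhamel's formula is bounded, and tends to $0$ except possibly at the instants when $x=0$.) Let $B_+$ and $B_-$ be the spectral projections on which $hA\geq A_0-\del$ and $hA\leq-A_0+\del$ respectively. Then
\be
\begin{array}{ll}
\norm(1-B_+)\psi(\tau)\norm\to 0&\mbox{ for }-\eps\leq\tau\leq 0,\\[2pt]
\norm(1-B_-)\psi(\tau)\norm\to 0&\mbox{ for }T\leq\tau\leq T+\eps .
\end{array}
\label{transport}
\ee

Put $\mu=|\nu|M$, and define elements of $L^2(\R;L^2(\R^d))$ by
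\[
X(\tau)=1_{[-\eps,0]}(\tau)\rme^{-\mu\tau}\psi(\tau),\qquad
Y(\tau)=\min\{(\tau+\eps)_+,\eps\}\,\rme^{-\mu\tau}\psi(\tau).
\]
Then $Y'+(\mu\pm iK_0^h/h)Y=X$. We apply the unitary Fourier transform with kernel $(2\pi h)^{-1/2}\rme^{\pm i\tau E'/h}$ and obtain
\[
\hat Y(E')=\mp ihR_0(E'+ih\nu M)\hat X(E').
\]
The operator on the right has norm at most $1/\mu$. By (\ref{transport}), $\norm(1-B_+)\hat X\norm\to 0$. The spectral measure of $K_0^h$ in the state $e_{y,\xi}$ concentrates at $E$, so the norm of $\hat X$ over $|E'-E|>\del$ also tends to $0$. Therefore
\[
\norm B_-Y\norm\leq\max_{|E'-E|\leq\del}h\norm B_-R_0(E'+ih\nu M)B_+\norm\,\norm X\norm+o(1).
\]
Now $\norm X\norm\leq\eps^{1/2}\rme^{\mu\eps}$, while $\liminf\norm B_-Y\norm\geq\eps^{3/2}\rme^{-\mu(T+\eps)}$ by (\ref{transport}). For all small $h$ there is consequently a point $w_h=E'+ih\nu M$ with $|E'-E|\leq\del$ and
\be
h\norm B_-R_0(w_h)B_+\norm\geq\tfrac12\eps\,\rme^{-|\nu|M(T+2\del)}.
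\label{BRB}
\ee

Let $s_h$ be the solution of $w(s)=w_h$ near $0$. Then $s_h\in D$, $s_h=O(\del)$ and $t_h=Mh(1+O(\del))$. If $f_1$ and $f_2$ have compact spectral support with respect to $A$, analytic continuation gives
\[
\la R_{it}(w)f_1,f_2\ra=\la R_0(w)\rme^{tA}f_1,\rme^{-tA}f_2\ra .
\]
It follows that
\[
\norm R_{s_h}(w_h)\norm\geq\rme^{2t_h(A_0-\del)/h}\norm B_-R_0(w_h)B_+\norm .
\]
Combining this with (\ref{BRB}) and (\ref{Gslope}) proves the lemma, with $C'_\del=\log(2/\eps)$.

\begin{theorem}\label{resolvent}
Let $m\geq 2$ and let $v$ be even and $C^2$. If $-2\theta<\bet<m\theta$ and $\bet\neq 0$ then
\begin{eqnarray*}
\lefteqn{\limsup_{\rho\to\infty}\rho^{-\kap}\log\norm(H-z^2\rho\,\rme^{i\bet})^{-1}\norm}\\
&=&2\int_{\max(\bet/m,-\bet/2)}^\theta
\frac{\{\sin(mt-\bet)\}^{1/2}\{\sin(2t+\bet)\}^{1/m}}{\{\sin(m+2)t\}^\kap}\rmd t .
\end{eqnarray*}
The upper limit becomes a limit if $\rho$ avoids a suitable subset of $(0,\infty)$ of density zero.
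\end{theorem}

\Proof The integral is $\Gam(\theta,\rme^{i\bet})$. Let $\Sigma$ be whichever of the open sectors $0<\arg w<m\theta$ and $-2\theta<\arg w<0$ contains $\rme^{i\bet}$, and let $w\in\Sigma$. We put
\[
a_0=\rme^{2\sig_1}a(\theta,w),\qquad b_0=\rme^{-m\sig_1}b(\theta,w),
\]
where $\sig_1\in\R$ is chosen so that $\nu$ has the sign of $\Im w$. Then $s_1=\sig_1+i\theta$ lies in $D$ and $w(s_1)=w$.

Let $Y\subset D$ be a closed disc centred at $s_1$. Choose a domain $\Omega\supset Y$ with piecewise smooth boundary which is the union of a small half-disc centred at $0$ and a relatively compact subset of $D$. Let $W$ be the harmonic function on $\Omega\setminus Y$ with boundary values $1$ on $\partial Y$ and $0$ on $\partial\Omega$. By Hopf's lemma $W(s)\geq ct$ near $0$, for some $c>0$.

On $\overline\Omega+ih$ the quotient $|\Im w(s)|/h$ is bounded below by a positive constant. By (\ref{resbound}) there exists $C''_\del$ such that the superharmonic function
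\[
Z_h(s)=G(s)+\del t+C''_\del h-F_h(s)
\]
is non-negative there for all small $h$. We apply Lemma~\ref{packet} with $M\geq 4$ so large that $C'_\del+C''_\del\leq\del M/2$. This gives $Z_h(s_h)\leq(C_1+2)\del t_h$. On the other hand the minimum principle gives
\[
Z_h(s_h)\geq W(s_h-ih)\min_{Y+ih}Z_h\geq\tfrac12ct_h\min_{Y+ih}Z_h .
\]
The constants $c$ and $C_1$ do not depend on $\del$, which is arbitrarily small. Therefore
\[
\liminf_{h\to 0}\,\max_{Y+ih}(F_h-G)\geq 0.
\]
By shrinking $Y$ we obtain points $s'_h\to s_1$ with $\liminf F_h(s'_h)\geq\Gam(\theta,w)>0$. The Lipschitz bound of Lemma~\ref{resupper} now shows that the points $w'_h=w(s'_h)$, which tend to $w$, satisfy
\be
\liminf_{h\to 0}h\log\norm R_{i\theta}(w'_h)\norm\geq\Gam(\theta,w).
\label{near}
\ee

The functions $u_h=h\log\norm R_{i\theta}(\cdot)\norm$ are subharmonic on $\Sigma$, and $u_h\leq\Gam(\theta,\cdot)+o(1)$ locally uniformly by (\ref{resbound}). By (\ref{near}) no subsequence tends to $-\infty$. If $U$ is the $L^1_{\rm loc}$ limit of a subsequence then $U\leq\Gam(\theta,\cdot)$. The reverse inequality follows from (\ref{near}), (\ref{hartogs}) and the upper semicontinuity of $U$. Thus $u_h\to\Gam(\theta,\cdot)$ in $L^1_{\rm loc}(\Sigma)$, and the integrals over the segment $[1,2]\rme^{i\bet}$ converge. Because of the uniform upper bound, $u_h\to\Gam(\theta,\cdot)$ in measure on this segment.

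We finally take $h=2^{-\kap j}$ in (\ref{resscale}). There are $\eps_j\to 0$ such that $\rho^{-\kap}\log\norm(H-z^2\rho\,\rme^{i\bet})^{-1}\norm$ is at most $\Gam(\theta,\rme^{i\bet})+\eps_j$ on $[2^j,2^{j+1}]$, and at least $\Gam(\theta,\rme^{i\bet})-\eps_j$ outside a subset of measure $2^j\eps_j$. Both assertions follow.

\medskip
\Note For $\bet>0$ the trajectory in Lemma~\ref{packet} does not reach the origin, and $v$ need not be even. We have not proved that the exceptional set can be removed.

\section{The Spectral Expansion}

The numerical range of $H$ lies in the sector $0\leq\arg\lam\leq(m+2)\theta$. Hence $\rme^{-H\tau}$ is a holomorphic contraction semigroup for
\be
-\pi/2<\arg\tau<\pi/2-(m+2)\theta .
\label{sector}
\ee
We compare it with the series
\be
\sum\rme^{-\lam_n\tau}P_n,
\label{ser}
\ee
in which each distinct eigenvalue appears once. Put $\tau_\ast=0$ if $m>2$, $\tau_\ast=\gam(\theta)$ if $m=2$, and $\tau_\ast=\infty$ if $m<2$.

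\begin{theorem}\label{expansion}
The series (\ref{ser}) converges absolutely in norm if $\Re(z^2\tau)>\tau_\ast$, and its sum is then $\rme^{-H\tau}$ provided (\ref{sector}) holds. Its terms are unbounded if $\Re(z^2\tau)<\tau_\ast$. If $m\geq 2$ the eigenfunctions of $H$ span a dense subspace of $L^2(\R^d)$.
\end{theorem}

\Proof We have $|\rme^{-\lam_n\tau}|=\exp\{-E_n\Re(z^2\tau)\}$, and $\kap$ is less than, equal to or greater than $1$ in the three cases. The eigenvalue counting function is polynomially bounded, so the statements about convergence and divergence follow from Theorem~\ref{main}.

Let $m\geq 2$ and $\theta<\theta_1<\alp$, and let $P_n(s)$ be the spectral projections of $K_s$. For $k>0$ the identity
\[
\exp\{-k\rme^{-(m-2)s/2}K_s\}=\sum\exp\{-k\rme^{-(m-2)s/2}E_n\}P_n(s)
\]
holds for real $s$ by the spectral theorem. We have $(m-2)\theta_1/2<\pi/2$, so by Theorem~\ref{exact} the series converges uniformly on $|t|\leq\theta_1$ if $k$ is large. Both sides are then holomorphic in $s$, and we may put $s=i\theta$. This identifies the sum of (\ref{ser}) for $\tau=k\rme^{-ip\theta}$, and analytic continuation in $\tau$ does so in general.

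If $f'$ is orthogonal to all of the eigenfunctions and $f\in L^2$, then $\la\rme^{-H\tau}f,f'\ra$ vanishes for these $\tau$, and hence throughout (\ref{sector}). Letting $\tau\to 0$ gives $f'=0$.

\medskip
\Note The usual proof of completeness, by Schatten norms and the Phragm\'en--Lindel\"of theorem, requires $(m+2)\theta<\pi/(d\kap)$; see \cite{AH,H2}. That range shrinks to nothing as $d\to\infty$.

\section{Examples}

We now restore the factor $v_0^{-1/m}$. If $m=2$ then
\[
\gam(\theta)=\tfrac12\log(\sec 2\theta+\tan 2\theta).
\]
For $\theta<\pi/8$ the expansion of $\rme^{-H\tau}$ at real times therefore has the critical time
\[
\frac{\log(\sec 2\theta+\tan 2\theta)}{2v_0^{1/2}\cos 2\theta}
\]
in every dimension and for every potential (\ref{H}) of degree $2$, whether or not it is a polynomial.

For $d=1$ and $V(x)=x^2$, Theorem~\ref{exact} bounds the norm of the projection for the eigenvalue $z^2(2k+1)$ by $(\sec 2\theta+\tan 2\theta)^{k+1/2}$. Table 1 compares the base of this power, which is the constant of \cite{DK}, with the growth factor computed at $k=100$ in \cite{D3}.

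\begin{table}[h]
\[
\begin{array}{ccc}
\theta/\pi&\mbox{computed in \cite{D3}}&\sec 2\theta+\tan 2\theta\\
\hline
0.025&1.165&1.171\\
0.05&1.369&1.376\\
0.1&1.953&1.963\\
0.15&3.062&3.078\\
0.2&6.282&6.314
\end{array}
\]
\begin{center}
Table 1
\end{center}
\end{table}

Next let $V(x)=x_1^2+\omega^2x_2^2$, where $\omega>1$ is irrational. The eigenvalues $E=(2j+1)+\omega(2k+1)$ are simple, and the projections are tensor products. By \cite{DK} the logarithms of their norms are $(2j+2k)\gam(\theta)+o(E)$. The limit points of $E_n^{-1}\log\norm P_n\norm$ fill the interval $[\gam(\theta)/\omega,\gam(\theta)]$, and the density of the set (\ref{good}) tends to zero with $\eps$. Thus the upper limit in (\ref{result}) cannot in general be replaced by a limit, even along a set of positive density.

Finally consider the coupled quartic oscillator
\[
V(x)=x_1^4+x_2^4+\mu x_1^2x_2^2,\qquad\mu>-2,
\]
for which there is in general no separation of variables. Here $v_0=\min\{1,(2+\mu)/4\}$, and for $0<\theta<\pi/6$
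\[
\limsup_{n\to\infty}\frac{\log\norm P_n\norm}{|\lam_n|^{3/4}}
=2v_0^{-1/4}\int_0^\theta\frac{(\sin 4t)^{1/2}(\sin 2t)^{1/4}}{(\sin 6t)^{3/4}}\rmd t .
\]
This constant, and those of Theorem~\ref{resolvent}, are the same for all $\mu\geq 2$ as in the rotationally invariant case $\mu=2$.

\end{document}
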